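\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\begin{document}
\title[Polynomial solutions of the Monge--Amp\`ere equation]{On polynomial solutions of the homogeneous complex Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32W20, 32U05; Secondary 32V40, 32T27}
\keywords{Plurisubharmonic polynomial, Monge--Amp\`ere foliation, vanishing Hessian, Levi foliation, holomorphic degeneracy}

\begin{abstract}
We describe the plurisubharmonic polynomials on $\C^n$ whose complex Hessian is everywhere singular. Up to a pluriharmonic term, such a polynomial is a pull-back from an affine variety whose dimension is the generic rank of the Hessian. Plurisubharmonicity is needed only near one point. We also prove that a closed, smooth, real algebraic pseudoconvex hypersurface without strongly pseudoconvex points is holomorphically degenerate.
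\end{abstract}
\maketitle

The Levi form of a real-analytic function $u$ on a domain in $\C^n$ is
\begin{equation}\label{levi}
\mathcal L_z(X,Y):=\sum_{i,j=1}^n u_{i\bar j}(z)X_i\bar Y_j,\qquad u_{i\bar j}:=\frac{\partial^2u}{\partial z_i\partial\bar z_j}.
\end{equation}
We write $r(u)$ for its maximal rank. Thus $r(u)<n$ if and only if $u$ solves the homogeneous Monge--Amp\`ere equation
\begin{equation}\label{hcma}
\det(u_{i\bar j})=0.
\end{equation}
Where the rank equals $r(u)$, the kernels of $\mathcal L$ are the tangent spaces of a foliation by complex submanifolds \cite{BK}. The foliation is called \emph{holomorphic} if these kernels form a holomorphic subbundle. Deciding when this happens is a basic question about \eqref{hcma} (see \cite{BK}, \cite{BB}, \cite{Bu}). In this paper we answer it for plurisubharmonic polynomials, in all dimensions and for all ranks.

Let $P$ be a real polynomial on $\C^n$. Diagonalizing the Hermitian matrix of the coefficients of its mixed terms, we obtain
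\begin{equation}\label{decomp}
P=2\re h+\sum_{a=1}^N\varepsilon_a|f_a|^2,\qquad \varepsilon_a=\pm1,
\end{equation}
where $h,f_1,\dots,f_N$ are holomorphic polynomials and $1,f_1,\dots,f_N$ are linearly independent. Put $f=(f_1,\dots,f_N)$. By $\rk f$ we mean the maximal rank of the differential of $f$. The chain rule gives the following.

\begin{observation}\label{obs}
We have $r(P)\le\rk f$. In particular $P$ solves \eqref{hcma} whenever $f$ maps $\C^n$ into a variety of dimension less than $n$.
\end{observation}

Are there any other solutions? This is the Hermitian form of Hesse's question whether a polynomial with vanishing Hessian depends on fewer variables. The answer to the original question is negative, by the work of Gordan and Noether \cite{GN}. It is negative here as well. The polynomial
\begin{equation}\label{ex1}
\re(z_1\bar z_2+z_3\bar z_2^2)
\end{equation}
on $\C^3$ has $r=2$ and $\rk f=3$. Its Levi form is indefinite. Positivity alone does not make the foliation holomorphic either. The rational function
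\begin{equation}\label{ex2}
\frac{|z_1|^2+\re(z_1^2\bar z_2)}{1-|z_2|^2},\qquad |z_2|<1,
\end{equation}
from \cite{GM} is plurisubharmonic and solves \eqref{hcma}. The kernel of its Levi form is spanned by the non-holomorphic field $(-(\bar z_1+z_1\bar z_2)/(1-|z_2|^2),1)$.

The question for plurisubharmonic polynomials comes up in the construction of local bumpings of pseudoconvex domains of finite type \cite{BS}, \cite{Si}. The factorization theorems in those papers assume that holomorphic first integrals of the foliation are given. We show that they always exist.

\section{Criteria for holomorphicity and statement of the results}

The classical criterion comes from the calculation of Bedford and Burns \cite{BB}, see also \cite{Bu}. When the leaves are curves and $\mathcal L\geq0$, the failure of holomorphicity defines a negatively curved pseudometric on each leaf. Hence the foliation is holomorphic if the leaves are covered by $\C$. For a polynomial this is not enough. The leaves may have high genus, and the points where the rank drops must be removed from them.

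For polynomials in two variables the following is known \cite{BS}.

\begin{theorem}[Bharali--Stens\o nes]\label{bs}
Let $P$ be a homogeneous plurisubharmonic polynomial on $\C^2$ without pluriharmonic terms. Suppose that $P$ is harmonic along the smooth part of every level curve of a non-constant entire function. Then $P=s\circ g$, where $g$ is a holomorphic polynomial and $s$ is a subharmonic polynomial on $\C$.
\end{theorem}

Simon \cite{Si} studied extensions to higher dimensions, again under the assumption that $P$ is pluriharmonic along the fibres of a holomorphic map. We need no such map and no homogeneity.

\begin{theorem}\label{main}
Let $P$ be a real polynomial on $\C^n$, written as in \eqref{decomp}. Suppose that $P$ is plurisubharmonic on some non-empty open set. Then
$$r(P)=\rk f.$$
Thus the Zariski closure $Z\subset\C^N$ of $f(\C^n)$ has dimension $r(P)$, and
$$P=2\re h+Q\circ f,\qquad Q(\zeta)=\sum_a\varepsilon_a|\zeta_a|^2.$$
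Moreover:

a) if $P$ is plurisubharmonic on $\C^n$, then $Q$ is plurisubharmonic on the regular part of $Z$, and strictly so on a dense open subset;

b) if $r(P)=1$, then $P=2\re h+s\circ g$ for a holomorphic polynomial $g$ and a real polynomial $s$ on $\C$, which is subharmonic if $P$ is plurisubharmonic on $\C^n$.
\end{theorem}

Together with Observation \ref{obs} this describes all plurisubharmonic polynomial solutions of \eqref{hcma}. The variety $Z$ can be singular. For $(|z_1|^2+|z_2|^2)(|z_3|^2+|z_4|^2)$ it is the three-dimensional quadric cone.

Theorem \ref{main} follows from a local statement in which the $f_a$ are arbitrary holomorphic functions.

\begin{theorem}\label{finite}
Let $f_1,\dots,f_N$ be holomorphic on a domain $D\subset\C^n$, and let $R=\sum_a\varepsilon_a|f_a|^2$ with $\varepsilon_a=\pm1$.

a) If $1,f_1,\dots,f_N$ are linearly independent and $R$ is plurisubharmonic on a non-empty open set, then $r(R)=\rk f$.

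b) If $f_1,\dots,f_N$ are linearly independent and $\log R$ or $-\log R$ is plurisubharmonic on a non-empty open subset of $\{R>0\}$, then $r(\log R)$ is the generic rank of the meromorphic map $[f_1:\dots:f_N]$.
\end{theorem}

In geometric terms, on a linearly full complex submanifold of an indefinite complex space form of finite dimension, a semidefinite induced metric is definite at the generic point.

Our last theorem concerns hypersurfaces. A real-analytic hypersurface is \emph{holomorphically degenerate} if some non-zero germ of a holomorphic vector field is tangent to it \cite{St}. Below, a closed hypersurface is a submanifold without boundary which is a closed subset of $\C^n$. It need not be compact. We denote the unit disc by $\Delta$.

\begin{theorem}\label{cr}
Let $M\subset\C^n$ be a connected, closed, real-analytic pseudoconvex hypersurface on which some non-zero real polynomial vanishes. Let $r$ be the maximal rank of its Levi form. Then near every point of a dense open subset, $M$ is biholomorphic to $M'\times\Delta^{n-1-r}$, where $M'\subset\C^{r+1}$ is a hypersurface with definite Levi form of rank $r$. In particular $M$ either has strongly pseudoconvex points or is holomorphically degenerate.
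\end{theorem}

The graph of \eqref{ex2} shows that closedness cannot be dropped, and the graph of \eqref{ex1} does the same for pseudoconvexity.

\begin{corollary}\label{nash}
Let $u$ be plurisubharmonic and real-analytic on $\C^n$, and algebraic over the field of rational functions of $z,\bar z$. Then the Monge--Amp\`ere foliation of $u$ is holomorphic on a dense open set.
\end{corollary}

The proofs rest on an exact formula for the Levi form along a leaf (Lemma \ref{transport}). It is an integrated version of the calculation in \cite{BB}. The description of the leaves through the complexified potential, from which we derive it, is in the spirit of Semmes \cite{Se} and Donaldson \cite{Do}. The use of the algebra of finite sums $\sum a_k\bar b_k$ to obtain rigidity goes back to Umehara \cite{Um}.

\section{Symmetric matrices and tensor products of algebras}

We need two algebraic facts. Vectors are columns, $A^*$ is the conjugate transpose of $A$, and $\|A\|$ is the operator norm.

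\begin{lemma}\label{linear}
Let $S$ be a complex symmetric $r\times r$ matrix with $\|S\|<1$, and put $Ta:=a-S\bar a$. Suppose that a Hermitian matrix $A$ satisfies
\begin{equation}\label{sympl}
\im\big((Tb)^*A\,Ta\big)=\im(b^*a),\qquad a,b\in\C^r.
\end{equation}
Then $A=(I-SS^*)^{-1}$.
\end{lemma}

\begin{proof}
The real linear map $T$ is bijective, and a Hermitian form is determined by its imaginary part. So \eqref{sympl} has at most one solution, and we only have to check that $A=(I-S\bar S)^{-1}$ is one.

From $S(I-\bar SS)=(I-S\bar S)S$ we get $AS=S\bar A$. Hence, with $B:=AS$,
$$\bar SA=\bar B,\qquad \bar SAS=\bar SS\bar A=\bar A-I.$$
Therefore
$$(Tb)^*A\,Ta=b^*Aa-2\re(b^*B\bar a)+\overline{b^*(A-I)a}.$$
The imaginary part of the right hand side is $\im(b^*a)$.
\end{proof}

Let $F$ be a complex manifold, $y\in F$, and let $\mathcal O$ be the ring of holomorphic germs on $F$ at $y$. Denote by $\mathcal U$ the algebra of germs of finite sums $\sum_ka_k\bar b_k$ with $a_k,b_k\in\mathcal O$.

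We will repeatedly use \emph{polarization}: if a holomorphic germ on $F\times\bar F$ vanishes on the diagonal, then it vanishes identically. In particular $\mathcal U\cong\mathcal O\otimes_{\C}\bar{\mathcal O}$.

\begin{lemma}\label{unit}
Every invertible element of $\mathcal U$ has the form $a\bar b$ with $a,b\in\mathcal O$.
\end{lemma}

\begin{proof}
The element and its inverse lie in $\mathcal A\otimes\bar{\mathcal A}$ for some finitely generated subalgebra $\mathcal A\subset\mathcal O$. Since $\mathcal O$ has no zero divisors, $\mathcal A$ and $\bar{\mathcal A}$ are the coordinate rings of irreducible affine varieties $V$ and $W$. By a theorem of Rosenlicht \cite{Ro}, a nowhere vanishing regular function on a product $V\times W$ of irreducible varieties is the product of a regular function on $V$ and a regular function on $W$.
\end{proof}

\section{The transport formula}

Let $u$ be real-analytic and plurisubharmonic near $y\in\C^n$, with Levi form of constant rank $r<n$. We write $u(z,w)$ for the holomorphic function with $u(z,\bar z)=u(z)$. After a linear change of coordinates,
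$$(u_{i\bar j}(y))=\begin{pmatrix}I_r&0\\0&0\end{pmatrix}.$$
Write $z=(z',z'')\in\C^r\times\C^{n-r}$. We work in a small neighbourhood of $y$, in which the leaves are graphs over a ball in the variable $z''$. Let $F$ be the leaf through $y$. For $x\in F$ put
\begin{equation}\label{defs}
\begin{gathered}
H_{ji}(x):=u_{i\bar j}(x),\qquad \Lambda_{ji}(x):=u_{z_iw_j}(x,\bar y),\qquad 1\le i,j\le r,\\
S_{jl}(x):=u_{w_jw_l}(x,\bar y)-u_{w_jw_l}(y,\bar y),\qquad 1\le j,l\le n.
\end{gathered}
\end{equation}
The entries of $\Lambda$ and $S$ are holomorphic on $F$. We have $\Lambda(y)=I$ and $S(y)=0$.

\begin{lemma}\label{leaf}
If $x$ and $p$ lie on the same leaf, then
\begin{equation}\label{leafeq}
u_{w_j}(x,\bar p)=u_{w_j}(p,\bar p),\qquad j=1,\dots,n.
\end{equation}
Moreover $S_{jl}\equiv0$ on $F$ if $j>r$ or $l>r$.
\end{lemma}

\begin{proof}
Let $\xi$ be a holomorphic vector field on the leaf. Then $\sum_i\xi_i(x)u_{z_iw_j}(x,\bar x)=0$ on the leaf. By polarization the same holds with $\bar x$ replaced by $\bar p$. So $u_{w_j}(\cdot,\bar p)$ is constant on the leaf, which is \eqref{leafeq}.

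In particular $u_{w_j}(x,\bar p)=u_{w_j}(y,\bar p)$ for $x,p\in F$. We differentiate with respect to $\bar p$ at $p=y$. Since $T_yF=\{0\}\times\C^{n-r}$, we get $S_{jl}=0$ for $l>r$. Finally, $S$ is symmetric.
\end{proof}

From now on $S$ also denotes its upper left $r\times r$ block.

\begin{lemma}\label{transport}
On $F$, near $y$, we have
\begin{equation}\label{formula}
H=\Lambda^*(I-SS^*)^{-1}\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in F$ close to $y$. Sliding along the leaves defines a local diffeomorphism from the transversal $\{z''=y''\}$ to the transversal $\{z''=x''\}$, which takes $y$ to $x$. Let $\tau:\C^r\to\C^r$ be its differential at $y$. It is real linear.

The form $i\partial\bar\partial u$ is closed, and its contraction with any vector tangent to a leaf is zero. So it is preserved by flows along the leaves, and
\begin{equation}\label{hol}
\im\big((\tau b)^*H(x)\,\tau a\big)=\im(b^*a),\qquad a,b\in\C^r.
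\end{equation}

Apply \eqref{leafeq} to the point $p=y+t(a,0)$, $t\in\mathbb R$, and to its image in the second transversal. Differentiating at $t=0$, for $j\le r$, we obtain
$$\Lambda(x)\,\tau a+S(x)\bar a=a.$$
Hence \eqref{hol} says that $A=(\Lambda^*)^{-1}H\Lambda^{-1}$ satisfies \eqref{sympl}. Lemma \ref{linear} finishes the proof.
\end{proof}

For the function \eqref{ex2} and $y=0$ we have $F=\{z_1=0\}$, $\Lambda=1$, $S=z_2$ and $H=(1-|z_2|^2)^{-1}$. The denominator in \eqref{formula} is therefore really present. It is this denominator that a polynomial cannot produce.

\section{Proofs of the theorems and open problems}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $u=R$ in case a). In case b) let $u$ be the one of $\pm\log R$ which is plurisubharmonic on an open set. Put $r=r(u)$. By the chain rule $r$ is at most the rank of the map in question. So we may assume that $r<n$, and we must prove the opposite inequality. By analyticity there is a non-empty open set $V$ on which $u$ is plurisubharmonic and $\mathcal L$ has rank $r$.

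Fix $y\in V$ and use the notation of Section 3. We claim that the entries of $H$, restricted to $F$, belong to $\mathcal U$. In case a) this is clear. In case b) the function $\log R$ is pluriharmonic on $F$. Hence $R|_F=|g|^2$ for some $g\in\mathcal O$ with $g(y)\ne0$, and the entries
$$\pm\,\frac{RR_{i\bar j}-R_iR_{\bar j}}{|g|^4}$$
belong to $\mathcal U$.

Taking determinants in \eqref{formula} gives
$$\det H\cdot\det(I-SS^*)=|\det\Lambda|^2 .$$
Both factors on the left lie in $\mathcal U$, and the right hand side is invertible in $\mathcal U$. So $\det(I-SS^*)$ is invertible in $\mathcal U$. By Lemma \ref{unit} and polarization,
$$\det\big(I-S(x)S(p)^*\big)=a(x)\overline{b(p)},\qquad x,p\in F.$$
The left hand side equals $1$ if $x=y$ or $p=y$. Thus $a$ and $b$ are constant, and $\det(I-SS^*)\equiv1$. Near $y$ the singular values of $S$ are less than $1$, so they all vanish. Together with Lemma \ref{leaf} this shows that the whole $n\times n$ matrix $S$ is zero on $F$. (If $r=0$, Lemma \ref{leaf} alone gives this.)

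Differentiating $S$ along $F$ at $y$, we find
\begin{equation}\label{twist}
\sum_i\xi_i\,u_{i\bar j\bar l}(y)=0\qquad\text{for all }\xi\in\ker\mathcal L_y\text{ and all }j,l.
\end{equation}
This statement does not depend on the choice of linear coordinates, so it holds at every point of $V$.

Near a point of $V$ choose the frame of $\ker\mathcal L$ whose last $n-r$ components form the identity matrix. Let $\xi$ be a member of this frame. We apply $\partial/\partial\bar z_l$ to $\sum_i\xi_iu_{i\bar j}=0$ and use \eqref{twist}. It follows that $\partial\xi/\partial\bar z_l\in\ker\mathcal L$. The last $n-r$ components of this vector vanish, so it is zero. Thus $\xi$ is holomorphic. Consequently $\phi:=\sum_i\xi_iu_i$ is holomorphic too.

In case a), polarization gives
$$\sum_a\varepsilon_a(\xi f_a)(z)\overline{f_a(p)}=\phi(z)$$
for all nearby $z$ and $p$. Since $1,f_1,\dots,f_N$ are linearly independent, $\xi f_a=0$ for all $a$. In case b) we have $\xi R=\pm\phi R$, and the same argument gives $\xi f_a=\pm\phi f_a$ for all $a$. In both cases the differential of the map annihilates $n-r$ independent vector fields on an open set. So its generic rank is at most $r$.
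\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The equality $r(P)=\rk f$ is Theorem \ref{finite} a) applied to $P-2\re h$. Of course $\rk f=\dim Z$.

Every point of some dense Zariski open subset of $Z$ is the image of a point at which $f$ is a submersion to the regular part of $Z$. There the Levi form of $P$ is the pull-back of that of $Q|_Z$. If $P$ is plurisubharmonic on $\C^n$, the latter is therefore semipositive on a dense set, hence on the whole regular part. Its maximal rank is $r(P)=\dim Z$, and by analyticity this rank is attained on a dense open set. This proves a).

If $r(P)=1$, then $Z$ is an irreducible affine curve, and $f$ lifts to its normalization. The normalization is a smooth affine curve which receives a non-constant polynomial map from a line, so it is isomorphic to $\C$. Thus $f=\gamma\circ g$ with polynomial maps $g:\C^n\to\C$ and $\gamma:\C\to\C^N$. Put $s=Q\circ\gamma$. If $P$ is plurisubharmonic on $\C^n$, then $s$ is subharmonic by a).
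\end{proof}

For a general hypersurface the Levi form along a leaf need not lie in $\mathcal U$. We replace Lemma \ref{unit} by Liouville's theorem.

\begin{proof}[Proof of Theorem \ref{cr}]
We may assume that $k:=n-1-r\geq1$. Let $\delta$ be the signed distance to $M$. It is real-analytic near $M$, and we choose the sign so that its Levi form is semipositive on $T^{1,0}M$.

Let $\rho$ be a non-zero real polynomial of least degree which vanishes on $M$. By minimality and analyticity, $d\rho\ne0$ on a dense open subset of $M$. Let $M_0$ be the dense open set where $d\rho\neq0$ and the Levi form has rank $r$. The Levi kernels on $M_0$ are tangent to a foliation by complex manifolds of dimension $k$ (see \cite{So}, \cite{Fr}).

Fix a point of $M_0$. Choose affine coordinates centred there such that $\delta=-2\re z_n+O(|z|^2)$ and the Levi form on $T^{1,0}_0M=\{z_n=0\}$ is $\sum_{j\le r}|z_j|^2$. Put $z''=(z_{r+1},\dots,z_{n-1})$ and $\hat w=(w_1,\dots,w_{n-1})$.

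Near the origin the equation $\rho(z,w)=0$ can be solved as $w_n=\theta(z,\hat w)$, and
$$\delta(z,w)=e(z,w)\big(\theta(z,\hat w)-w_n\big),\qquad e(0,0)=1.$$
For $p\in M$ write $p^*=(\bar p_1,\dots,\bar p_{n-1})$. The Levi form on $T^{1,0}_pM$ is then
\begin{equation}\label{levitheta}
e(p,\bar p)\sum_{i\le n,\ j<n}\theta_{z_iw_j}(p,p^*)X_i\bar Y_j .
\end{equation}

\emph{Step 1: the leaves are algebraic.} Polarizing the equation of $M$ along a leaf, and arguing with \eqref{levitheta} as in Lemma \ref{leaf}, we get
\begin{equation}\label{crleaf}
\theta(x,p^*)=\bar p_n,\qquad \theta_{w_j}(x,p^*)=\theta_{w_j}(p,p^*),\quad j<n,
\end{equation}
whenever $x$ and $p$ lie on the same local leaf.

Let $F$ be the leaf through $0$. Since $\theta_{w_j}(0,0)=0$, it lies in the set
$$\{x:\ \theta(x,0)=0,\ \theta_{w_j}(x,0)=0\text{ for }j\le r\}.$$
These $r+1$ equations have independent differentials at $0$, so they define $F$. Near $0$ they are equivalent to the polynomial equations $\rho(x,0)=\rho_{w_j}(x,0)=0$, $j\le r$. Hence $F$ is an open piece of the regular part $\Gamma_{\rm reg}$ of an irreducible algebraic variety $\Gamma$. The manifold $\Gamma_{\rm reg}$ is connected, and $M$ is closed and real-analytic. By the identity theorem $\Gamma_{\rm reg}\subset M$.

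For $x\in F$ put
$$\alpha_x:=\sum_i\theta_{z_i}(x,0)\,dz_i,\qquad S_{jl}(x):=\theta_{w_jw_l}(x,0)-\theta_{w_jw_l}(0,0).$$
As in Lemma \ref{leaf}, $S_{jl}=0$ if $j>r$ or $l>r$. Our aim is to show that $S=0$, so we may assume $r\ge1$ until Step 4, and we keep only the $r\times r$ block.

For $v\in\C^r$ let $E(x)v$ be the unique vector $X\in\ker\alpha_x$ with $(X_1,\dots,X_r)=v$ and $X''=0$. Define $r\times r$ matrices $\Lambda(x)$ and $H(x)$ by
$$(\Lambda v)_j=\sum_i\theta_{z_iw_j}(x,0)(Ev)_i,\qquad
\tilde v^*Hv=\sum_{i,j}\delta_{i\bar j}(x)(Ev)_i\overline{(E\tilde v)_j}.$$
By implicit differentiation, the entries of $\alpha$, $E$, $\Lambda$ and $S$ are rational functions on $\Gamma$, regular at $0$. Also $\Lambda(0)=I$.

\emph{Step 2: the transport formula.} Let $x\in F$ be close to $0$. Let $\tau$ be the differential at $0$ of the map from $M\cap\{z''=0\}$ to $M\cap\{z''=x''\}$ given by sliding along the leaves. We move $p$ in \eqref{crleaf} in a direction $Y$ tangent to the first transversal, and differentiate.

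The first equation gives $\alpha_x(\tau Y)=\bar Y_n=\alpha_0(Y)$. Now $\alpha_0=\partial\delta(0)$ is purely imaginary on $T_0M$, and $\alpha_x$ vanishes on $T_xF$. Hence $\alpha_x$ is purely imaginary on $T_xM$, that is,
\begin{equation}\label{conormal}
\alpha_x=c(x)\,\partial\delta(x),\qquad c(x)\in\mathbb R,\quad c(0)=1.
\end{equation}
In particular, for $Y=(a,0,0)$ with $a\in\C^r$ we have $\tau Y=E(x)v_a$ for some $v_a\in\C^r$. The second equation in \eqref{crleaf} gives
$$\Lambda(x)v_a=a-S(x)\bar a.$$

Let $\eta$ be the restriction of $\im\partial\delta$ to $M$. If $\xi$ is tangent to the leaves, then $\eta(\xi)=0$ and $d\eta(\xi,\cdot)$ vanishes on $\ker\eta$. By Cartan's formula the sliding map pulls $\eta$ back to a multiple of $\eta$. By \eqref{conormal} the factor at $0$ is $1/c(x)$. On $\ker\eta$ the form $d\eta$ is multiplied by the same factor, and it is a constant multiple of the imaginary part of the Levi form. Thus
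$$c(x)\im\big(v_b^*H(x)v_a\big)=\im(b^*a),\qquad a,b\in\C^r.$$
Lemma \ref{linear} yields $cH=\Lambda^*(I-SS^*)^{-1}\Lambda$. With $\adj$ denoting the adjugate matrix, we rewrite this as
\begin{equation}\label{crformula}
\Lambda\,(\adj H)\,\Lambda^*=c\,(\det H)\,(I-SS^*).
\end{equation}

\emph{Step 3: continuation.} Let $\Gamma^\circ$ be the subset of $\Gamma_{\rm reg}$ on which $\alpha,E,\Lambda,S$ are regular and $\alpha\ne0$. It is Zariski open, hence connected, and it lies in $M$. The function
$$c:=\frac{\langle\alpha,\partial\delta\rangle}{|\partial\delta|^2}$$
and the matrix $H$ are real-analytic on $\Gamma^\circ$. So \eqref{conormal} and \eqref{crformula} hold on all of $\Gamma^\circ$.

The real function $c$ has no zeros there, so $c>0$. The columns of $E$ lie in $\ker\alpha=T^{1,0}M$. By pseudoconvexity $H\geq0$, and hence $\adj H\ge0$. Since $H(0)=I$, we have $\det H>0$ on a dense subset of $\Gamma^\circ$. Now \eqref{crformula} gives
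$$\|S\|\le1\quad\text{on }\Gamma^\circ.$$
A bounded rational function on an irreducible variety extends holomorphically to a smooth projective model, so it is constant. Therefore $S\equiv S(0)=0$.

\emph{Step 4: straightening.} We have proved that the hypersurfaces $\{w:\rho(x,w)=0\}$, $x\in F$, all have the same $2$-jet at $w=0$. This statement is independent of the affine coordinates, and the origin was an arbitrary point of $M_0$. So in our fixed coordinates, for every $p\in M$ near $0$ and every $\xi$ in the Levi kernel at $p$,
\begin{equation}\label{jets}
\xi\theta=\xi\theta_{w_j}=\xi\theta_{w_jw_l}=0\quad\text{at }(p,p^*),\qquad j,l<n.
\end{equation}
Here $\xi$ differentiates in $z$.

Let $\mathcal K(z,\hat w)\subset\C^n$ be defined by the equations $\xi\theta=0$ and $\xi\theta_{w_j}=0$, $j\le r$. This is a holomorphic bundle of rank $k$, which at $(p,p^*)$ equals the Levi kernel. Take its frame whose components $\xi''$ form the identity matrix.

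The points $(p,p^*)$ form a maximally totally real submanifold of $\C^{2n-1}$. So the members $\xi$ of the frame satisfy the equations \eqref{jets} for all $(z,\hat w)$ near $0$. Differentiating the equations of $\mathcal K$ with respect to $w_l$, we find $\partial\xi/\partial w_l\in\mathcal K$. Since $\xi''$ is constant, $\partial\xi/\partial w_l=0$.

Thus $\mathcal K$ depends only on $z$. It is the tangent bundle to the fibres of the submersion
$$\pi(z):=\big(\theta(z,0),\theta_{w_1}(z,0),\dots,\theta_{w_r}(z,0)\big).$$
The leaves in $M$ are tangent to $\mathcal K$ and have dimension $k$, so locally they are fibres of $\pi$. In the coordinates $(\pi,z'')$ we get $M=M'\times\Delta^k$. The Levi form of $M'$ is semidefinite of rank $r$, hence definite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nash}]
Theorem \ref{cr} applies to $M=\{\re z_0+u(z)=0\}\subset\C^{n+1}$. Near a generic point of $M$, the Levi kernel of $M$ is therefore the restriction of a holomorphic map $\kappa(z_0,z)$ to a Grassmannian. On $M$ this map is invariant under imaginary translations of $z_0$. So $\partial\kappa/\partial z_0$ vanishes on $M$, hence identically. The projection to $\C^n$ maps $\kappa(z)$ isomorphically onto $\ker\mathcal L_z$.
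\end{proof}

Our method does not reach the inhomogeneous equation. If $G:\C^n\to\C^n$ is a polynomial map with Jacobian determinant $1$, then $|G|^2+2\re h$ solves $\det(u_{i\bar j})=1$. We have not been able to decide whether, in every dimension, all plurisubharmonic polynomial solutions are of this form.

We also do not know whether Corollary \ref{nash} holds for real-analytic plurisubharmonic functions of polynomial growth on $\C^n$. For such functions we have no analogue of Step 1 in the proof of Theorem \ref{cr}.

\end{document}
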